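\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.5cm,right=3.5cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cau}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\mres}{\,\llcorner\,}
\newcommand{\step}[1]{\smallskip\underline{Step #1}:}
\renewcommand{\Re}{\operatorname{Re}}
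\DeclareMathOperator{\supp}{supp}

\title[Signed measures with algebraic Cauchy transform]{Signed measures with algebraic Cauchy transform: rectifiability and existence of finite mother bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study compactly supported signed measures whose Cauchy transform solves a polynomial equation almost everywhere. We prove that they are rectifiable up to finitely many atoms, although their support can have positive area. Under an explicit condition on the poles of the equation, we show that each of them can be replaced by a solution with the same exterior field supported on finitely many arcs and points. This answers a question of B\o gvad and Shapiro for all monic, all quadratic, and generic equations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A distribution of mass in the plane is not determined by the field it generates outside its support. The search for the thinnest distribution with a given field leads to the notion of mother body (see~\cite{Gus,BogSha} and the references therein). We are interested in fields given by algebraic functions. Namely, we fix a polynomial $P(z,w)$ and consider compactly supported signed measures $\mu$ such that
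\begin{equation}\label{eq:main}
P\big(z,\Cau_\mu(z)\big)=0\quad\text{for a.e.\ }z\in\CC\,,\qquad \Cau_\mu(z):=\int\frac{\mathrm d\mu(\zeta)}{z-\zeta}\,.
\end{equation}
In the terminology of~\cite{BogSha}, a solution of an irreducible equation is a \emph{real mother body} if its support is a finite union of points and compact semianalytic curves.

Positive solutions of~\eqref{eq:main} arise as limit distributions of zeros of polynomial eigenfunctions~\cite{BerRul,BorBogSha}. Their local structure has been studied in~\cite{BerRul,BorBog}, and in~\cite{BjoBorBog} those with Lebesgue negligible support are shown to live on analytic curves. We refer to~\cite{Sha} for recent work on their existence. Positivity is essential in these results. B\o gvad and Shapiro point out that it is unknown whether the structure theorem of~\cite{BjoBorBog} extends to signed measures. They then ask the following in \cite[Problem~1]{BogSha}: if an irreducible equation has a signed solution, does it also have one supported on finitely many compact curves and points?

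In this paper we show that the structure theorem does not extend, and that its correct substitute is rectifiability. We then answer the question affirmatively for every degree and every signed solution, provided that $P$ has no \emph{exceptional point} (Definition~\ref{def:exceptional}). Such points do not occur for monic, quadratic, or generic equations. The new measure generates the same field as the given one away from its support. We do not settle the question at exceptional points, where we only obtain a support that is finite outside arbitrarily small discs around them. Nor do we address the additional request in~\cite[Problem~1]{BogSha} that each component of the support contain a singularity.

Let us describe the argument. Away from a finite set the roots of $P$ are locally the complex derivatives of harmonic functions $h_1,\dots,h_k$. In terms of the potential $u$ of $\mu$, equation~\eqref{eq:main} reads
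\begin{equation}\label{eq:inclusion}
\nabla u\in\{\nabla h_1,\dots,\nabla h_k\}\ \text{ a.e.}\,,\qquad \Delta u\ \text{ is a measure.}
\end{equation}
A problem of the same form, with the four constant gradients $(\pm1,\pm1)$, appears in the analysis of a frustrated spin system by Cicalese, Forster, and Orlando~\cite{CicForOrl}. By Ornstein's theorem~\cite{Orn}, an $L^1$ bound on the pure second derivatives does not control the mixed one. The key idea of~\cite{CicForOrl} is to recover the missing derivative in $L^2$, by an integration by parts at the scale of the transition layers. Since the admissible gradients are separated, this yields a $BV$ bound, and the symmetry of the Hessian then fixes the directions of the interfaces. We apply this idea to difference quotients of $u$, where the increment plays the role of the transition length. It shows that the sets $\{\nabla u=\nabla h_l\}$ have locally finite perimeter.

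Finite perimeter allows us to modify $u$ so that it is piecewise harmonic outside a totally disconnected set. Removing this set is more delicate. Solutions of~\eqref{eq:inclusion} can have infinitely many interfaces, as shown by the examples in~\cite{CicForOrl,Mos}, and the usual constructions for differential inclusions~\cite{DacMar} need room for perturbations. There is no such room along curves on which $u$ grows at the largest admissible rate. These are the calibrated curves of weak KAM theory~\cite{FatSic}. The crucial step is Lemma~\ref{lemma:corner}, where harmonicity enters through the Poisson kernel. It restricts the way in which the phase can change along such a curve, and it provides a finite local model at each point. We assemble the local models by a variant of Perron's method~\cite{Ish}, combined with the ordering argument of Brezis and Browder~\cite{BreBro}.

\section{The setting and main result}

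\subsection{Basic notation}
We write $D_r(z)$ for an open disc, $D_r:=D_r(0)$, and $\de:=\frac12(\de_x-i\de_y)$. All signed measures are finite. The potential $u_\mu(z):=\int\log|z-\zeta|\,\mathrm d\mu(\zeta)$ of a compactly supported measure satisfies $2\de u_\mu=\Cau_\mu$ and $\Delta u_\mu=2\pi\mu$. If the Laplacians of two real functions are measures, so are those of their maximum and minimum. Constants $c,C>0$ may vary between occurrences.

\subsection{Assumptions on the equation}
Let $P(z,w)=\sum_{j=0}^ka_j(z)w^j$ have degree $k\ge1$ in $w$ and no multiple factors. Let $Z$ be the finite set of zeros of $a_k$ and of the discriminant. Outside $Z$ the roots are locally given by distinct holomorphic \emph{branches} $A_1,\dots,A_k$. By Puiseux's theorem, each $z_0\in\CC$ has a \emph{local parameter} $z=z_0+t^m$ in which
\[
A_l(z)\,\mathrm dz=B_l(t)\,\mathrm dt\,,\qquad l=1,\dots,k\,,
\]
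with $B_l$ meromorphic near $t=0$. We take $m=1$ if $z_0\notin Z$. The deck transformations $t\mapsto e^{2\pi ij/m}t$ permute these forms.

\begin{definition}\label{def:exceptional}
The point $z_0$ is \emph{exceptional} if there is $\alpha\in\RR$ such that at least two, but not all, of the functions $B_l$ have principal part $\alpha/t$, and none has principal part $\beta/t$ with $\Re\beta\neq\alpha$.
\end{definition}

There are no exceptional points if $a_k$ is constant or if $k\le2$. There are none either if $a_k$ has simple zeros and $\Re(a_{k-1}/a_k')\ne0$ at each of them. Indeed, at such a zero one branch has a simple pole with residue $-a_{k-1}/a_k'$ and the others are bounded. The last condition is generic among polynomials of given bidegree.

\subsection{Tame solutions}
A \emph{solution} is the potential of a compactly supported signed measure satisfying~\eqref{eq:main}. It is locally Lipschitz outside $Z$. A \emph{leaf} is a real harmonic function $h$ such that $2\de h$ is a branch. In a local parameter this means that $2\de_th=B_l$ for some $l$.

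We say that $u$ is \emph{tame} at $z_0$ if there are $\alpha\in\RR$ and finitely many leaves $h$ on a punctured $t$-disc such that each $h-\alpha\log|t|$ extends harmonically to $0$, and $u$ agrees at every point of the punctured disc with one of these leaves. The nodal sets of the differences of the leaves cut a small disc into finitely many sectors, and by continuity $u$ equals a single leaf in each. Hence, near $z_0$, the distribution $\Delta u$ is a finite measure whose support consists of finitely many semianalytic arcs from $z_0$ and possibly $z_0$ itself. We denote by $B(u)$ the compact set of points where a solution $u$ is not tame. It is contained in $\supp\Delta u$.

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $\mu$ be a compactly supported signed measure satisfying~\eqref{eq:main}.
\begin{itemize}
\item[i)] (Rectifiability) There is a countably rectifiable set $J\subset\CC\setminus Z$ such that
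\[
\mu=\sum_{z\in Z}\mu(\{z\})\,\delta_z+\vartheta\,\HH^1\mres J\,.
\]
At $\HH^1$-a.e.\ point of $J$ there are two branches such that $2\pi|\vartheta|=|A_i-A_j|$ and $\Re((A_i-A_j)\,\mathrm dz)$ vanishes on the tangent line.
\item[ii)] (Finite mother body) Assume that $\supp\mu$ contains no exceptional point, and let $U$ be a neighborhood of $\supp\mu$. Then there is a signed measure $\nu$ satisfying~\eqref{eq:main}, whose support is a finite union of points and compact semianalytic arcs in $U$, and such that $\Cau_\nu=\Cau_\mu$ outside $U$.
\item[iii)] (Large supports) The irreducible monic equation $w^4-zw+1=0$ has a compactly supported signed solution whose support has positive area.
\end{itemize}
\end{theorem}

\begin{remark}\label{rmk:exceptional}
If $\supp\mu$ contains exceptional points, the proof of~ii) gives a solution that is tame outside arbitrarily small discs around them.
\end{remark}

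\section{Preliminary results on $BV$ gradients}

We refer to~\cite{AmbFusPal} for the theory of $BV$ functions. The reduced boundary of a set $E$ is denoted by $\de^*E$.

\subsection{The phases have finite perimeter}

\begin{proposition}\label{prop:BV}
Let $G$ be a disc disjoint from $Z$ and let $h_1,\dots,h_k$ be leaves on $G$ with $2\de h_l=A_l$. Let $u$ be locally Lipschitz and satisfy~\eqref{eq:inclusion} in $G$. Then the \emph{phases} $E_l:=\{\nabla u=\nabla h_l\}$ have locally finite perimeter in $G$. On $J_{ij}:=\de^*E_i\cap\de^*E_j$ the inner normal $n_{ij}$ of $E_i$ is $\HH^1$-a.e.\ parallel to $\nabla(h_i-h_j)$, and
\begin{equation}\label{eq:laplacian}
\Delta u=\sum_{i<j}\nabla(h_i-h_j)\cdot n_{ij}\ \HH^1\mres J_{ij}\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $K\subset G$ be compact and let $\zeta\in C_c^\infty(G)$ equal $1$ near $K$. The function $\varphi:=\zeta u$ is Lipschitz, and $\Delta\varphi$ is a finite measure. For $e\in\CC$ put $f:=\varphi(\,\cdot+e)-\varphi$. An integration by parts, justified by mollification, gives
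\begin{equation}\label{eq:L2}
\int|\nabla f|^2=-\int f\,\mathrm d\Delta f\le2|e|\,\|\nabla\varphi\|_{L^\infty}\,|\Delta\varphi|(\CC)\,.
\end{equation}
The fields $\nabla h_l$ are uniformly separated near $K$. Therefore, if $|e|$ is small, $|\nabla f|\ge c$ at a.e.\ $z\in K$ such that $z$ and $z+e$ lie in different phases. By~\eqref{eq:L2},
\[
\int_K|\mathbf 1_{E_l}(z+e)-\mathbf 1_{E_l}(z)|\le C|e|\,,
\]
and thus $\mathbf 1_{E_l}\in BV_{\rm loc}(G)$. Differentiating $\nabla u=\sum_l\mathbf 1_{E_l}\nabla h_l$ we obtain
\[
\mathrm D\nabla u=\sum_l\mathbf 1_{E_l}\nabla^2h_l\,\mathcal L^2+\sum_{i<j}\nabla(h_i-h_j)\otimes n_{ij}\ \HH^1\mres J_{ij}\,.
\]
This measure is symmetric, which gives the assertion on the normals. Its trace is~\eqref{eq:laplacian}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}-(i)]
Let $J$ be the jump set of $\nabla u_\mu$ in $\CC\setminus Z$. Apply Proposition~\ref{prop:BV} on countably many discs, and recall that $\mathrm dh_l=\Re(A_l\,\mathrm dz)$.
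\end{proof}

\begin{remark}
For $P=w^4+4$ the proposition shows that a curl-free field with values in $\{1,-1\}^2$ is of bounded variation as soon as its divergence is a finite measure. This answers a question raised in~\cite{CicForOrl}.
\end{remark}

\subsection{Generic circles}\label{subsec:circles}
Let $u$ be a solution and let $J$ be the jump set of $\nabla u$. We use the slicing theorems \cite[Theorems~3.107, 3.108]{AmbFusPal} in polar coordinates. For a given center, almost every circle meets $J$ in finitely many points. Each of the remaining arcs consists of density points of one phase, $u$ coincides with a leaf on it, and the phase changes at each point of $J$. We call such circles \emph{generic}. The analogous statements hold for rays and for parallel lines. Moreover,
\begin{equation}\label{eq:coarea}
\int_0^r\#\big(J\cap\de D_s(z)\big)\,\mathrm ds\le\HH^1\big(J\cap D_r(z)\big)\,.
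\end{equation}

We shall replace $u$ inside generic circles by functions with the same boundary values. If the new gradient is $BV$ near the circle, then so is the glued gradient. If it also has the same trace as $\nabla u$, the circle carries no mass \cite[Theorem~3.84]{AmbFusPal}. A compactly supported modification of a solution that respects~\eqref{eq:inclusion} and has finite mass is again a solution.

\section{Reduction to a totally disconnected singular set}

In this section we prove the following result.

\begin{proposition}\label{prop:reduction}
Let $\mu$ satisfy~\eqref{eq:main} and let $U$ be a neighborhood of $\supp\mu$. There is a solution $u$, equal to $u_\mu$ outside a compact subset of $U$, with the following properties.
\begin{itemize}
\item[a)] At each point of $Z\cap B(u)$ that is not exceptional, all the $B_l$ have the same principal part $\alpha/t$, with $\alpha\in\RR$.
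\item[b)] There are a dense family of horizontal lines and a dense family of vertical lines that avoid $Z\cup B(u)$. In particular, $B(u)$ is totally disconnected.
\end{itemize}
Moreover, $u=u_\mu$ near each point of $Z\setminus\supp\mu$.
\end{proposition}

We begin with the poles.

\begin{lemma}\label{lemma:poles}
Let $u$ be a solution and let $z_0\in Z$ be non-exceptional. Either all the $B_l$ have the same principal part $\alpha/t$, with $\alpha\in\RR$, or $u$ can be modified in an arbitrarily small disc around $z_0$ to a solution that is tame at $z_0$.
\end{lemma}

\begin{proof}
We work in the local parameter and group the indices into \emph{clusters} according to the principal part of $B_l$.

\step1 Selection of a cluster. Let $J'$ be the union of the interfaces between different clusters. For such pairs $|B_i-B_j|\ge c/|t|$, so~\eqref{eq:laplacian} yields
\[
\omega(r):=\int_{J'\cap D_r}\frac{\mathrm d\HH^1}{|t|}\le C|\Delta u|(D_r\setminus\{0\})\to0\qquad\text{as }r\to0\,.
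\]
Call a generic circle or radius of $D_r$ \emph{clean} if it misses $J'$. The circles that are not clean have logarithmic measure at most $\omega(r)$, and the radii that are not clean have angular measure at most $\omega(r)$. The cluster is constant on each clean circle and radius. Since these cross each other, for small $r$ it is always the same cluster $\KK$.

The function $2\de_tu$ is the Cauchy transform of a finite measure plus a holomorphic function, so $\int_{D_r}|\de_tu|\le Cr$. Hence the principal part of $\KK$ has the form $\alpha/t$. Since $\oint\mathrm du=0$ on clean circles, $\alpha$ is real.

If $\KK$ contains all indices, we are in the first alternative. If it contains only one, $u$ equals a leaf on a small clean circle, and we replace $u$ by this leaf inside. In the remaining case, since $z_0$ is not exceptional, some $B_*$ has principal part $\beta/t$ with $\Re\beta\neq\alpha$. Changing all signs if necessary, we assume that $\Re\beta>\alpha$.

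\step2 An upper bound. We subtract one leaf of $\KK$ from $u$ and from all leaves, and rename $\beta-\alpha$ as $\beta$. The leaves of $\KK$ that vanish at $0$ then have the form
\[
h_l=\Re(c_lt^p)+O(|t|^{p+1})\,,\qquad l\in\KK\,,
\]
where $p\ge1$ and the $c_l$ are not all equal. Put $\phi:=\max_{l\in\KK}h_l$. The function $u$ is Lipschitz on clean radii and has oscillation $O(r^p)$ on clean circles $\de D_r$. It therefore has the same limit at $0$ along all of them, and we take this limit to be $0$. Integrating $\de_{|t|}u\le\max_{l\in\KK}\de_{|t|}h_l$ gives $u\le\phi+C|t|^{p+1}$ on clean radii. Every point of $\de D_r$ is within an angle $2\omega(r)+r$ of a clean radius, whence
\begin{equation}\label{eq:upper}
u\le\phi+o(r^p)\quad\text{on clean circles }\de D_r\,.
\end{equation}

\step3 A barrier. Fix $a\in\KK$ and slit the disc along a radius on which $\phi-h_a\ge c_0|t|^p$, with $c_0>0$. On the slit disc $D_r$ there is a leaf $h_*$ of $B_*$ such that
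\[
1\le h_*-\Re\beta\,\log(|t|/r)\le M\,,
\]
with $M$ independent of $r$. Choose $\kappa\in(0,1)$ with $\Re\beta\log\kappa+M<-1$, and then $0<c<c_0\kappa^p$. Define
\[
\chi_a:=\max\big\{\phi,\ \min\{h_a+cr^p,\,h_*\}\big\}\,.
\]
For small $r$ we have $\chi_a=\phi$ in $D_{\kappa r}$ and near the slit, while $\chi_a\ge h_a+cr^p$ on $\de D_r$. Thus $\chi_a$ is tame on $\ol D_r$. We may use the same $c$ for all $a$, and we set $\chi:=\max_a\chi_a-cr^p/2$.

By~\eqref{eq:upper}, $\chi>u$ on a small clean circle $\de D_r$. Since $\chi(0)<0$, we have $\chi<u$ on a much smaller clean circle $\de D_\rho$. These properties persist if we add back the subtracted leaf and take the maximum of $\chi$ over the deck transformations. We now replace $u$ by $\min\{u,\chi\}$ in $D_r\setminus D_\rho$ and by $\chi$ in $D_\rho$.
\end{proof}

Next we clear a line.

\begin{lemma}\label{lemma:line}
Let $u$ be a solution. For a.e.\ horizontal or vertical line $L$ and every $\e>0$ there is a solution $u'$ such that $B(u')\subset B(u)\setminus L$, $u'=u$ outside the $\e$-neighborhood of $B(u)\cap L$, and
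\[
\|u'-u\|_{L^\infty}\le\e\,,\qquad|\Delta u'|(\CC)\le|\Delta u|(\CC)+\e\,.
\]
\end{lemma}

\begin{proof}
By the density theorems for rectifiable sets, a.e.\ line avoids $Z$, meets $J$ in finitely many points, and has the property that $\HH^1(J\cap D_r(z))$ is $2r+o(r)$ for $z\in L\cap J$ and $o(r)$ for $z\in L\setminus J$.

\step1 Let $z\in B(u)\cap L\cap J$. By~\eqref{eq:coarea} there are arbitrarily small generic circles around $z$ that meet $J$ in at most two points. If there are none, $u$ is a leaf on the circle. Otherwise it is given by leaves $h$ and $h'$ on two arcs. Since $\nabla(h-h')\neq0$ and the radius $r$ is small, $h-h'$ has just two zeros on the circle and changes sign at both. Hence $u$ equals $\max\{h,h'\}$ or $\min\{h,h'\}$ there. In each case we use the same expression inside the disc. The mass increases by at most $Cr$.

\step2 The points of $L$ that are still not tame form a compact set, and the jump set has zero density at each of them. We cover this set by finitely many small discs bounded by generic circles that miss the jump set, no disc containing another. On each circle the function equals a leaf. If two discs intersect, their circles have a common point, at which both the phases and the values agree. The leaves therefore define one harmonic function on the union of the discs, and we use it there. The mass does not increase.

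In both steps the new function is continuous, and at each point it equals either the old one or one of finitely many leaves. Thus tame points remain tame. The uniform estimate follows by taking the radii small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Applying Lemma~\ref{lemma:poles} at the points of $Z\cap\supp\mu$, we obtain a solution $u_0$ satisfying~a). Let $F_0$ be a union of small closed discs, disjoint from $B(u_0)$, around the tame points of $Z$. Enumerate the horizontal and vertical strips with rational sides.

Suppose that $u_{n-1}$ is tame on a closed set $F_{n-1}$. We apply Lemma~\ref{lemma:line} to a line $L_n$ in the $n$-th strip, with $\e\le2^{-n}$ so small that the resulting solution $u_n$ equals $u_{n-1}$ near $F_{n-1}$. Let $F_n$ be the union of $F_{n-1}$ and a closed neighborhood of $L_n$ disjoint from $B(u_n)$. All the modifications can be kept in a fixed compact subset of $U$.

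The differences $u_n-u_0$ converge uniformly, and the measures $\Delta u_n$ have bounded mass and support. Their Cauchy transforms therefore converge in $L^1_{\rm loc}$, and the limit $u$ is a solution. It equals $u_n$ on $F_n$, which proves a) and~b).
\end{proof}

\section{Proof of the existence of a finite mother body}

The remaining singularities are removed one cell at a time. Let $D$ be a bounded, connected, semianalytic open set. Let $h_1,\dots,h_k$ be harmonic in a connected neighborhood of $\ol D$, no two of them differing by a constant. In this section the leaves are the functions $h_l+c$, and \emph{tame} means continuous and locally equal, at each point, to one of finitely many leaves.

\begin{proposition}\label{prop:cell}
Let $u$ be Lipschitz near $\ol D$, with $\nabla u\in\{\nabla h_1,\dots,\nabla h_k\}$ a.e. Assume that $u$ is tame outside a compact, totally disconnected subset of $D$. Then there is a tame function $v$ on $\ol D$ such that $v=u$ on $\de D$.
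\end{proposition}

We may assume that $k\ge2$. A point is \emph{regular} if, near it, $u$ is a leaf or the maximum or minimum of two leaves with distinct gradients. Every tame point has a punctured neighborhood of regular points. Hence the non-regular points form a closed, totally disconnected set. In particular, regular points are dense in every arc, and every point has arbitrarily small neighborhoods whose boundary consists of regular points.

By mollification, $(u\circ\gamma)'\le\max_l(h_l\circ\gamma)'$ a.e.\ for every $C^1$ arc $\gamma$. We call an oriented arc \emph{$a$-increasing} if all the differences $h_a-h_l$ are nondecreasing along it. Then
\begin{equation}\label{eq:monotone}
u-h_a\ \text{ is nonincreasing along every $a$-increasing arc.}
\end{equation}

Given a point $z_0$, we normalize the leaves so that $h_l(z_0)=u(z_0)$, and we set
\[
\phi_+:=\max_lh_l\,,\quad\phi_-:=\min_lh_l\,,\quad\OO:=\{u=\phi_+\}\,,\quad\II:=\{u=\phi_-\}\,.
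\]
In a small disc around $z_0$, the set $\Sigma:=\bigcup_{i\neq j}\{h_i=h_j\}$ is a finite union of analytic arcs issuing from $z_0$, otherwise disjoint, along which $|z-z_0|$ increases. On each of them, away from $z_0$, every $|h_i-h_j|$ either vanishes identically or has positive derivative. Moreover, $\nabla h_i\neq\nabla h_j$ off $z_0$. The arcs on which $\phi_+$ is attained by at least two leaves are the \emph{top arcs}. They divide the disc into open \emph{top sectors}, in each of which one leaf is strictly the largest. Reversing all signs gives bottom arcs and bottom sectors.

\begin{lemma}\label{lemma:cones}
Let $S$ be a top sector in which $\phi_+=h_a$. Every $q\in S$ close to $z_0$ is the endpoint of an arc in $S$ issuing from $z_0$ and smooth off $z_0$, along which $|z-z_0|$ and all $h_a-h_l$, $l\ne a$, have positive derivative. Moreover,
\begin{equation}\label{eq:cones}
\phi_-\le u\le\phi_+\quad\text{near }z_0\,.
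\end{equation}
\end{lemma}

\begin{proof}
Put $g_l:=h_a-h_l$ for $l\ne a$, and $g_a:=|z-z_0|^2$. The points of $S$ at which $0$ lies in the convex hull of the vectors $\nabla g_l$ form a subanalytic set. If it accumulated at $z_0$, the curve selection lemma~\cite{BieMil} would give an analytic arc in it issuing from $z_0$. Along this arc all the $g_l$ are positive and tend to $0$ at $z_0$. They would all have positive derivative near $z_0$, a contradiction. (This reasoning goes back to~\cite{Mil}.) Thus at each point of $S$ near $z_0$ there is a vector $\xi$ with $\xi\cdot\nabla g_l>0$ for all $l$.

Near a point of a boundary arc of $S$, choose coordinates in which $S=\{y>0\}$ and $x$ increases away from $z_0$. Each $g_l$ either has $\de_xg_l>0$ or equals $y$ times a positive function. For large $M$, the field $\xi=\de_x+My\,\de_y$ then satisfies $\xi g_l>0$ for small $y>0$.

A partition of unity gives a smooth field near $z_0$ on $\ol S\setminus\{z_0\}$, tangent to the boundary arcs, with $\xi g_l>0$ in $S$ and $\xi g_a>0$ everywhere. Its backward orbits stay in $S$ and converge to $z_0$. These are the required arcs. Applying~\eqref{eq:monotone} to them gives $u\le\phi_+$ in the top sectors, hence near $z_0$. The other inequality is symmetric.
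\end{proof}

The next lemma is the only one in this section that uses the harmonicity of the leaves rather than their analyticity.

\begin{lemma}\label{lemma:corner}
Let $S$ be a Jordan domain, and let $\gamma_1,\gamma_2\subset\de S$ be arcs that meet only at their common endpoint $z_0$. Assume that $\gamma_1$ is $a$-increasing when oriented towards $z_0$, that $\gamma_2$ is $b$-increasing when oriented away from $z_0$, and that $h_b>h_a$ in $S$. Then there are no points $p\in\gamma_1\setminus\{z_0\}$ and $q\in\gamma_2\setminus\{z_0\}$, both sufficiently close to $z_0$, such that $u=h_a$ in $S$ near $p$ and $u=h_b$ in $S$ near $q$.
\end{lemma}

\begin{proof}
Map $S$ conformally or anticonformally onto the half-plane $\{Y>0\}$, sending $\gamma_1$ to $[-1,0]$ and $\gamma_2$ to $[0,1]$. The differential inclusion is preserved. The function $g:=h_b-h_a$ is bounded and positive. Write $g=g^++g^-$, where $g^+$ and $g^-$ are the Poisson integrals of its boundary values on $[0,1]$ and on $\RR\setminus[0,1]$. Both are nonnegative and at least one is positive, so
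\begin{equation}\label{eq:hopf}
g^+(X_1,Y)+g^-(X_2,Y)\ge cY\qquad\text{if }|X_1|,|X_2|,Y\le\tfrac12\,.
\end{equation}

Let $H:=h_a+g^+=h_b-g^-$. Its boundary values are $h_a$ on $(-1,0]$ and $h_b$ on $[0,1)$. By assumption, those of $h_l-H$ are continuous and nonincreasing on $(-1,1)$ for every $l$. They are thus the sum of a bounded nonincreasing function on $\RR$ and a bounded function vanishing on $(-1,1)$. The Poisson integral of the former is nonincreasing in $X$. That of the latter has $X$-derivative $O(Y)$ for $|X|\le\frac12$. It follows that
\begin{equation}\label{eq:almost monotone}
\de_X(u-H)\le\max_l\de_X(h_l-H)\le CY\qquad\text{a.e.\ in }\{|X|,Y\le\tfrac12\}\,.
\end{equation}

Suppose that $p$ and $q$ correspond to $X_1<0<X_2$. For small $Y$ we have $u-H=-g^+$ at $(X_1,Y)$ and $u-H=g^-$ at $(X_2,Y)$. Integrating~\eqref{eq:almost monotone} and using~\eqref{eq:hopf}, we get $c\le C(X_2-X_1)$. This fails if $p$ and $q$ are close to $z_0$.
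\end{proof}

We can now construct the local models. For $z_0\in\ol D$, let $X(z_0)$ be the connected component of $z_0$ in the set $\{z\in\ol D:h_1(z)=\dots=h_k(z)\}$. This set is compact and semianalytic, so it has finitely many components.

\begin{lemma}\label{lemma:model}
Let $z_0\in\ol D$ and $X:=X(z_0)$. There are a neighborhood $N$ of $X$ and a tame function $\psi$ on $N$ such that:
\begin{itemize}
\item[a)] $\phi_-\le u\le\phi_+$ in $N$, and $\phi_-<\phi_+$ in $(N\cap\ol D)\setminus X$;
\item[b)] $\psi=u$ on $X$, near every tame point of $X$, and on $N\cap\de D$;
\item[c)] $\psi\le u$ near every regular point of $\II\cap N$, and $\psi\ge u$ near every regular point of $\OO\cap N$.
\end{itemize}
\end{lemma}

\begin{proof}
In Steps 1--3 we find, on a disc $N$ around $z_0$, a function $\psi$ that satisfies~c) and is \emph{conical}, that is, a continuous selection of the normalized leaves. If $z_0$ is tame we take $\psi=u$. Assume therefore that it is not.

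\step1 Rays. By~\eqref{eq:monotone}, on each top arc $\phi_+-u$ either vanishes near $z_0$ or is positive off $z_0$. In the first case we call the arc an \emph{outgoing ray}. In each top sector that meets $\OO$ arbitrarily close to $z_0$, we choose one more outgoing ray: an arc given by Lemma~\ref{lemma:cones} that ends at a point of $\OO$. We define \emph{incoming rays} symmetrically, using $\II$ and $\phi_-$.

We take $N$ so small that all rays reach $\de N$ before their endpoints, that $u=\phi_+$ on the outgoing rays in $N$, and that $\OO\cap N$ is contained in the union of $\{z_0\}$, the outgoing rays, and the top sectors containing one. We require the same for $\II$. An incoming and an outgoing ray are disjoint off $z_0$, unless they are the same arc of $\Sigma$ and all leaves agree on it.

We claim that near a regular point $q\ne z_0$ of an outgoing ray, on each side of the ray, $u$ equals a normalized leaf that coincides with $\phi_+$ on the ray. Suppose first that the ray lies in a top sector, where $\phi_+=h_b$. Every point near $q$ can be joined to a later point of the ray by a $b$-increasing arc, since the inequalities in Lemma~\ref{lemma:cones} are strict. By~\eqref{eq:monotone} and~\eqref{eq:cones}, $u=h_b$ near $q$. In particular, all points of such a ray other than $z_0$ are regular.

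Suppose next that the ray is a top arc, and let $h$ be one of the at most two leaves representing $u$ near $q$. Along the ray, $\phi_+-h$ vanishes at $q$ and is either identically zero or strictly increasing. In the second case, $u>\phi_+$ just before $q$ if $u$ is $h$ or a maximum, and $u<\phi_+$ just after $q$ if $u$ is a minimum. Both are impossible, and the claim follows. We call the two leaves the \emph{side leaves} at $q$. The same holds for incoming rays.

\step2 Separation of two points. Let $p\ne z_0$ and $q\neq z_0$ be regular points on an incoming ray $\gamma_1$ and on an outgoing ray $\gamma_2$, respectively. We show that, after shrinking $N$ independently of $p$ and $q$, there is a conical $\psi_{pq}$ with
\begin{equation}\label{eq:separation}
\psi_{pq}\le u\ \text{ near }p\,,\qquad\psi_{pq}\ge u\ \text{ near }q\,.
\end{equation}

Assume first that $\gamma_1\neq\gamma_2$. The rays divide the disc into two sectors. Let $S$ be one of them, and let $h_a$ and $h_b$ be the side leaves facing $S$ at $p$ and $q$. If $a=b$, put $\psi_{pq}:=h_a$ in $S$.

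Let $a\ne b$. If $h_a-h_b$ vanishes somewhere in $S$, it vanishes on an arc of $\Sigma$. This arc stays in $S$, because each ray is either an arc of $\Sigma$ or lies in a sector where $h_a\ne h_b$. We put $\psi_{pq}:=h_a$ between $\gamma_1$ and this arc, and $\psi_{pq}:=h_b$ in the rest of $S$.

Otherwise $h_a-h_b$ has constant sign in $S$. Since there are finitely many choices of $S$, $a$, and $b$, we may shrink $N$ so that Lemma~\ref{lemma:corner} excludes $h_b>h_a$. Thus $h_a>h_b$ in $S$. But $h_a=\phi_-$ on $\gamma_1$ and $h_b=\phi_+$ on $\gamma_2$, so $h_a=h_b$ on both rays. We put $\psi_{pq}:=h_a$ in $S$. In all cases $\psi_{pq}=u$ on the two rays. Hence the definitions in the two sectors match, and~\eqref{eq:separation} holds.

Assume now that $\gamma_1=\gamma_2$. All leaves agree on this arc, so it is $l$-increasing in both directions for every $l$. Near a point $z_1\neq z_0$ of the arc, any two leaves are strictly ordered on a given side. We apply Lemma~\ref{lemma:corner} at $z_1$, with one orientation or the other. It shows that the side leaves coincide at regular points close to $z_1$ and separated by $z_1$. Regular points being dense, the side leaves are locally constant, and hence constant, along the arc. Their maximum or their minimum equals $u$ near both $p$ and $q$, and we take it as $\psi_{pq}$.

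\step3 The model at a point. Put $\psi:=\phi_+$ if there is no incoming ray, $\psi:=\phi_-$ if there are only incoming rays, and otherwise
\[
\psi:=\max_q\min_p\psi_{pq}\,.
\]
There are only finitely many conical functions. Therefore $\psi$ is conical and, by~\eqref{eq:separation}, satisfies~c) at the regular points of the rays. Any other regular point of $\OO\cap N$ lies in a top sector containing a ray. There $\psi=\phi_+$ at some point, and hence in the whole sector, because one leaf is strictly the largest. Thus $\psi\ge u$ in this sector by~\eqref{eq:cones}. The argument for $\II$ is the same.

\step4 The model along $X$. By Lemma~\ref{lemma:cones} applied at the points of $X$, the function $u-h_1$ is locally constant on $X$, hence zero. The normalized leaves are therefore the same at all points of $X$, and a) holds in a small neighborhood of $X$.

For $z\in X$ let $\psi^z$ be the model constructed above. If $z'\in X\setminus\{z\}$ is close to $z$, then near $z'$ the set $\Sigma$ is a single arc on which all leaves agree. Both $\psi^z$ and $\psi^{z'}$ are given by one leaf on each side of this arc. By~c), both equal $u$ near its regular points. Hence they have the same germ at $z'$. Since $X$ is compact, these germs define a function $\psi$ on a neighborhood of $X$. As the points of $\de D$ are tame, b) and~c) hold once this neighborhood is small enough.
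\end{proof}

Let $\TT$ be the family of tame functions $\ell$ on $\ol D$ with $\ell\le u$ on $\de D$. It is nonempty and closed under finite maxima. Put
\[
\tau:=u-\frac1k\sum_lh_l\,.
\]
For $z_0$, $X$, and $N$ as in Lemma~\ref{lemma:model}, we fix a relatively open set $V\subset\ol D$ with $X\subset V$ and $\ol V\subset N$, whose relative boundary $\de V$ consists of regular points. By Lemma~\ref{lemma:model}-a), the minimum of the normalized leaves is smaller than their mean on $\de V$. Hence
\begin{equation}\label{eq:descent}
\tau(p)<\tau(z_0)\qquad\text{for }p\in\II\cap\de V\,.
\end{equation}

\begin{lemma}\label{lemma:perron}
For every $\e>0$ there is $\ell\in\TT$ with $\ell\ge u-\e$ on $\ol D$.
\end{lemma}

\begin{proof}
The function $\Psi:=\sup\TT$ is lower semicontinuous. By compactness it suffices to show that $\Psi\ge u$. Suppose that $M:=\max(u-\Psi)>0$, and choose among the maximum points a point $z_0$ that minimizes $\tau$.

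On $\de V$ we have $\Psi\ge u-M\ge\phi_--M$. By~\eqref{eq:descent}, the two inequalities are never equalities at the same point. Hence there are $\delta\in(0,M)$ and $\ell\in\TT$ with $\ell\ge\phi_--M+\delta$ on $\de V$. Replacing $\ell$ by $\max\{\ell,\phi_--M+\delta\}$ in $V$ gives an element of $\TT$, because $\phi_-\le u$ in $V$. Thus $\Psi(z_0)\ge u(z_0)-M+\delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cell}]
We say that a point of $\ol D$ is \emph{dominated} if some $\ell\in\TT$ satisfies $\ell\ge u$ in a relative neighborhood of it.

\step1 We claim that, if all points of $\II\cap\de V$ are dominated, then some element of $\TT$ is at least $\psi$ near $z_0$.

By compactness and Lemma~\ref{lemma:model}-c), there is $\ell\in\TT$ with $\ell\ge u\ge\psi$ in a neighborhood of $\II\cap\de V$. On the rest of $\de V$ we have $u\ge\phi_-+2\delta$ for some $\delta>0$. By Lemma~\ref{lemma:perron} we may also assume that $\ell\ge u-\delta$. Then $\ell\ge\min\{\psi,\phi_-+\delta\}$ on $\de V$. We replace $\ell$ in $V$ by
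\[
\max\big\{\ell,\ \min\{\psi,\phi_-+\delta\}\big\}\,.
\]
The result belongs to $\TT$ by Lemma~\ref{lemma:model}-b). It is at least $\psi$ near $z_0$, since $\psi(z_0)=\phi_-(z_0)$.

\step2 Every regular point is dominated. Write $p\preceq q$ if $(u-h_l)(p)\le(u-h_l)(q)$ for all $l$. This is a closed preorder. Suppose that the set $\mathcal N$ of regular points that are not dominated is nonempty. Choose $q_n\in\mathcal N$ inductively so that $q_{n+1}\preceq q_n$ and
\begin{equation}\label{eq:greedy}
\tau(q_{n+1})\le\inf\{\tau(p):p\in\mathcal N,\ p\preceq q_n\}+1/n\,.
\end{equation}
Let $z_0$ be a limit point of this sequence. Then $z_0\preceq q_n$ for all $n$.

Every $p\in\II\cap\de V$ is regular and satisfies $p\preceq z_0$. If it belonged to $\mathcal N$, then~\eqref{eq:greedy} would give $\tau(z_0)\le\tau(p)$, contrary to~\eqref{eq:descent}. So Step~1 applies and gives $\ell\in\TT$ with $\ell\ge\psi$ near $z_0$.

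The relation $z_0\preceq q_n$ means that $u(q_n)\ge\phi_+(q_n)$. If $q_n$ is close to $z_0$, it is therefore a regular point of $\OO\cap N$. By Lemma~\ref{lemma:model}-c), $\ell\ge\psi\ge u$ near $q_n$. This contradicts $q_n\in\mathcal N$.

\step3 Let $z_0\in\de D$. Then $\psi=u$ near $z_0$, and Steps 1 and 2 show that $z_0$ is dominated. By compactness, a finite maximum $v$ of elements of $\TT$ satisfies $v\ge u$ on $\de D$. Since $v\in\TT$, we conclude that $v=u$ on $\de D$.
\end{proof}

We now put the cells together.

\begin{proof}[Proof of Theorem~\ref{thm:main}-(ii)]
Let $u$ be given by Proposition~\ref{prop:reduction}. Finitely many of the lines in part b) of that proposition form a grid so fine that each closed cell $R$ meeting $B(u)$ has the following properties. It is a rectangle contained in $U$. It is either disjoint from $Z$, or it contains exactly one point $z_0\in Z$, which belongs to $B(u)$. In the latter case $R$ lies in the range of a local parameter at $z_0$.

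If $R\cap Z=\emptyset$, we apply Proposition~\ref{prop:cell} in $R$. Otherwise all the $B_l$ have the same principal part $\alpha/t$, with $\alpha$ real. We subtract $\alpha\log|t|$ from $u$ and from the leaves, and apply Proposition~\ref{prop:cell} in the preimage of $R$ in the $t$-plane. Its assumptions hold because the gradients are now bounded. We add back $\alpha\log|t|$ and take the maximum over the deck transformations. This gives a tame function on $R$ with the same boundary values as $u$.

After replacing $u$ in all these cells, we obtain a function $v$ that is tame at every point of $\CC$ and equals $u_\mu$ outside a compact subset of $U$. By compactness, $\nu:=\Delta v/2\pi$ is a finite signed measure whose support is a finite union of points and compact semianalytic arcs. Since $v-u_\mu$ has compact support, $v=u_\nu$. Thus $\Cau_\nu=2\de v$ satisfies~\eqref{eq:main} and equals $\Cau_\mu$ outside $U$.

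If there are exceptional points, we leave $u$ unchanged in the cells that contain them. This proves Remark~\ref{rmk:exceptional}.
\end{proof}

\section{Appendix}

We construct here the example announced in the main theorem. It uses the pyramids familiar from the theory of differential inclusions~\cite{DacMar}.

\begin{proof}[Proof of Theorem~\ref{thm:main}-(iii)]
The polynomial $w^4-zw+1$ is irreducible, being of degree one in $z$ with coprime coefficients. The Fuss--Catalan numbers $\frac1{3n+1}\binom{4n}{n}$ are the moments of a compactly supported probability measure on $[0,\infty)$, see~\cite{Mlo}. Their generating function $F$ satisfies $F(x)=1+xF(x)^4$. Distribute this measure equally among the four fourth roots of each point. The resulting measure $\mu_0$ lives on four segments, and $\Cau_{\mu_0}(z)=F(z^{-4})/z$ near infinity. By analytic continuation, $\mu_0$ satisfies~\eqref{eq:main}.

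For large $|z|$ the other three branches are asymptotic to the cube roots of $z$, while $\Cau_{\mu_0}$ tends to $0$. Hence there are a disc $G$, compactly contained in the complement of $\supp\mu_0$, and leaves $h_1,h_2,h_3$ near $\ol G$, such that $0$ lies in the interior of the convex hull of the gradients of $g_j:=h_j-u_{\mu_0}$. For $p\in G$ and small $s>0$, define
\[
\pi_{p,s}:=\max\big\{0,\ s+\min_j\big(g_j-g_j(p)\big)\big\}
\]
near $p$, and extend it by zero. This function is positive at $p$, is supported in $D_{Cs}(p)$, and satisfies $|\Delta\pi_{p,s}|(\CC)\le Cs$.

Choose countably many such functions with disjoint supports in $G$, such that the union of their positivity sets is dense in $G$ and the sum of the parameters $s$ is small. Let $\Pi$ be their sum. Then $u_{\mu_0}+\Pi$ is a solution, and $G\cap\{\Pi=0\}$ has positive area. Every point of this set is a limit of points where $\Pi>0$. By the minimum principle, $\Pi$ is not harmonic near it. The whole set therefore lies in the support of $\Delta(u_{\mu_0}+\Pi)$.
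\end{proof}

\begin{thebibliography}{10}

\bibitem{AmbFusPal}
{\sc L.~Ambrosio, N.~Fusco, and D.~Pallara}, {\em Functions of bounded variation and free discontinuity problems}, Oxford University Press, New York, 2000.

\bibitem{BerRul}
{\sc T.~Bergkvist and H.~Rullg{\aa}rd}, {\em On polynomial eigenfunctions for a class of differential operators}, Math. Res. Lett., 9 (2002), pp.~153--171.

\bibitem{BieMil}
{\sc E.~Bierstone and P.~D. Milman}, {\em Semianalytic and subanalytic sets}, Publ. Math. Inst. Hautes \'Etudes Sci., 67 (1988), pp.~5--42.

\bibitem{BjoBorBog}
{\sc J.-E. Bj\"ork, J.~Borcea, and R.~B{\o}gvad}, {\em Subharmonic configurations and algebraic Cauchy transforms of probability measures}, in Notions of positivity and the geometry of polynomials, Birkh\"auser, Basel, 2011, pp.~39--62.

\bibitem{BogSha}
{\sc R.~B{\o}gvad and B.~Shapiro}, {\em On mother body measures with algebraic Cauchy transform}, Enseign. Math., 62 (2016), pp.~117--142. Numbering as in arXiv:1406.1972.

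\bibitem{BorBog}
{\sc J.~Borcea and R.~B{\o}gvad}, {\em Piecewise harmonic subharmonic functions and positive Cauchy transforms}, Pacific J. Math., 240 (2009), pp.~231--265.

\bibitem{BorBogSha}
{\sc J.~Borcea, R.~B{\o}gvad, and B.~Shapiro}, {\em Homogenized spectral problems for exactly solvable operators: asymptotics of polynomial eigenfunctions}, Publ. Res. Inst. Math. Sci., 45 (2009), pp.~525--568.

\bibitem{BreBro}
{\sc H.~Brezis and F.~E. Browder}, {\em A general principle on ordered sets in nonlinear functional analysis}, Adv. Math., 21 (1976), pp.~355--364.

\bibitem{CicForOrl}
{\sc M.~Cicalese, M.~Forster, and G.~Orlando}, {\em Variational analysis of a two-dimensional frustrated spin system: emergence and rigidity of chirality transitions}, SIAM J. Math. Anal., 51 (2019), pp.~4848--4893.

\bibitem{DacMar}
{\sc B.~Dacorogna and P.~Marcellini}, {\em Implicit partial differential equations}, Birkh\"auser, Boston, 1999.

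\bibitem{FatSic}
{\sc A.~Fathi and A.~Siconolfi}, {\em PDE aspects of Aubry--Mather theory for quasiconvex Hamiltonians}, Calc. Var. Partial Differential Equations, 22 (2005), pp.~185--228.

\bibitem{Gus}
{\sc B.~Gustafsson}, {\em On mother bodies of convex polyhedra}, SIAM J. Math. Anal., 29 (1998), pp.~1106--1117.

\bibitem{Ish}
{\sc H.~Ishii}, {\em Perron's method for Hamilton--Jacobi equations}, Duke Math. J., 55 (1987), pp.~369--384.

\bibitem{Mil}
{\sc J.~Milnor}, {\em Singular points of complex hypersurfaces}, Princeton University Press, Princeton, 1968.

\bibitem{Mlo}
{\sc W.~M{\l}otkowski}, {\em Fuss--Catalan numbers in noncommutative probability}, Doc. Math., 15 (2010), pp.~939--955.

\bibitem{Mos}
{\sc R.~Moser}, {\em Structure and rigidity of functions in $BV^2_{\rm loc}(\mathbb R^2)$ with gradients taking only three values}, Proc. Lond. Math. Soc. (3), 116 (2018), pp.~813--846.

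\bibitem{Orn}
{\sc D.~Ornstein}, {\em A non-inequality for differential operators in the $L_1$ norm}, Arch. Rational Mech. Anal., 11 (1962), pp.~40--49.

\bibitem{Sha}
{\sc B.~Shapiro}, {\em Algebraic defect and positive mother body measures}, Preprint, arXiv:2608.02822 (2026).

\end{thebibliography}

\end{document}
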